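\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\CB}{{\cal B}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CX}{{\cal X}}
\newcommand{\CJ}{{\cal J}}
\newcommand{\CN}{{\cal N}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\act}{\triangleright}
\newcommand{\hf}{\tfrac12}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large Boundary resonance transformation and\\[2mm]
higher correlation numbers in one matrix model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine to all orders the transformation between the boundary couplings of one matrix model and those of $(2,2p+1)$ minimal Liouville gravity on disk. The vectors which create the Cardy boundary $(1,\ell)$ are placed in the $\ell$-dimensional representation of $U_q(sl_2)$, and the Liouville couplings then enter the action linearly. The resulting correlation numbers obey the fusion inequalities for any number of operators and boundary conditions, and this property fixes the transformation uniquely. We show that all allowed three-point numbers equal the product of the Liouville and matter structure constants, with explicit leg factors. We also evaluate the worldsheet integral for a family of four-point numbers containing a $(1,2)$ operator and find exact agreement.
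\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Two dimensional gravity with minimal matter can be defined on the worldsheet, as minimal Liouville gravity (MLG) \cite{KPZ}, or through a critical matrix integral \cite{DFGZ}. The couplings of the two are related by a polynomial redefinition which accounts for contact terms, the resonance transformation \cite{MSS}. For the bulk couplings of MLG$(2,2p+1)$, Belavin and Zamolodchikov \cite{BZ} proposed this transformation to all orders on the basis of the fusion rules. They tested it against the three-point numbers on sphere and the four-point moduli integral of \cite{BAlZ}.

To state the same problem on disk, put $b^2=2/(2p+1)$ and $Q=b+1/b$. A boundary condition $(s,\ell)$ consists of the Cardy state $(1,\ell)$, $1\le\ell\le p$, and the boundary cosmological constant $\mu_B=x(s)$ \cite{FZZ}. The latter and the singular part $\omega$ of the planar resolvent $\langle{\rm tr}\,(x-M)^{-1}\rangle$ are
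\be
x(s)=u_0\cosh\pi bs,\qquad \omega(x(s))=u_0^{1/b^2}\cosh\frac{\pi s}{b},\qquad u_0^2=\frac{\mu}{\sin\pi b^2}.
\label{resolvent}
\ee
The primary operators joining $(s,\ell)$ and $(s',\ell')$ are
\be
\CB_j=e^{b(j+1)\phi}\,\Phi_{1,k},\qquad k=2j+1=|\ell-\ell'|+1,\ |\ell-\ell'|+3,\ \dots,\ \ell+\ell'-1 .
\label{operators}
\ee
We use the spin $j$ and the Kac label $k=2j+1$ side by side.

Ishiki and Rim \cite{IR} found that the boundary $(s,\ell)$ is created by vectors coupled to the polynomial
\be
F_\ell(M;x(s))=\prod_{r=-\ell+1,\,-\ell+3,\dots,\,\ell-1}\big(M-x(s+ibr)\big),
\ee
and reproduced the two-point number of the last operator in (\ref{operators}). They proposed that $n$ flavors should describe $n$ boundary conditions. Beyond two points their evidence was $\langle\CB_0\CB_0\CB_0\rangle$, known from \cite{Hos}, and a difference equation for $\langle\CB_0\CB_{1/2}\CB_{1/2}\rangle$. Bourgine, Ishiki and Rim related $F_\ell$ to the brane decomposition of \cite{SS} in \cite{BIR1}, and in \cite{BIR2} obtained all the operators (\ref{operators}) as orthogonal polynomials in $M$. This is the first order of the boundary resonance transformation. It gives all two-point numbers and was applied to bulk-boundary numbers in \cite{BIR3}. The corrections needed for more than two boundary segments were left open in \cite{BIR2}, and we know of no later solution.

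More is known on the worldsheet. The three-point constants of the matter and Liouville sectors were found in \cite{Runkel,PT}. Difference equations for boundary correlators were derived in \cite{KPS,BM}, and the Liouville factor was simplified by means of pentagon equations in \cite{FPS}. Hosomichi \cite{Hos} observed that the boundary ground ring relates general three-point numbers to those of $\CB_0$. Belavin and Belavin \cite{BB} suggested evaluating the boundary moduli integrals with their higher equations of motion.

In this paper we give the boundary resonance transformation to all orders and compare it with the worldsheet. Section \ref{model} contains the transformation. In section \ref{numbers} we compute the $n$-point numbers, show that they obey the fusion inequalities, and show that no other transformation has this property. Section \ref{three} proves the agreement of all three-point numbers, and section \ref{four} that of a family of four-point numbers. Section \ref{summary} is a summary. We keep $b^2$ irrational and close to $2/(2p+1)$ in the main text and take the limit in appendix \ref{limit}.

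%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{One matrix model with vector multiplets}
\label{model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The model of \cite{IR} has one vector flavor $a$ for each boundary condition $(s_a,\ell_a)$,
\be
e^Z=\int DM\,Dv^\dagger Dv\,\exp\Big(-\frac Ng\,{\rm tr}\,V(M)-\sum_{a,a'}v^{(a)\dagger}\,C^{aa'}(M)\,v^{(a')}\Big).
\ee
Its disk partition function is $-W$, where $W=\langle{\rm tr}\log\det C(M)\rangle$ and the determinant is over flavors. With $x_a=x(s_a)$, and up to a constant rescaling of the vectors,
\be
C^{aa'}(M)=\delta^{aa'}F_{\ell_a}(M;x_a)-\sum_{0\le i<\min(\ell_a,\ell_{a'})}t_i^{aa'}M^i .
\label{CM}
\ee
The problem is to express the $t$'s through the couplings $\lambda^{aa'}_j$ of the operators (\ref{operators}). All couplings are formal expansion parameters. The scaling dimensions of $M$, $x_a$, $\mu$ and $\lambda_j$ are $1$, $1$, $2$ and $j+1$.

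We replace the flavor $a$ by a multiplet of $\ell_a$ flavors. Let $q=e^{i\pi b^2}$ and $[r]=(q^r-q^{-r})/(q-q^{-1})$. The representation $V_\ell$ of $U_q(sl_2)$ has the basis $\ket r$, $0\le r\le\ell-1$, with
\be
E_+\ket r=[r][\ell-r]\,\ket{r-1},\qquad E_-\ket r=\ket{r+1},\qquad K\ket r=q^{\ell-1-2r}\ket r .
\ee
Vectors outside this range are zero. The coproduct is $\Delta E_+=E_+\otimes K+1\otimes E_+$, $\Delta E_-=E_-\otimes1+K^{-1}\otimes E_-$, $\Delta K=K\otimes K$. We also write $U_j=V_{2j+1}$ and denote its lowest weight vector by $w_j=\ket{2j}$.

Consider
\be
X(x)=E_++q^{-1}\hat\mu\,E_-K+xK,\qquad \hat\mu=\mu\sin\pi b^2 .
\ee
Up to conventions this is Koornwinder's twisted primitive element \cite{Koo}, whose spectrum can be found as follows. On $V_2$ it has trace $[2]x$ and determinant $x^2-\hat\mu$, so its eigenvalues are $x(s\pm ib)$. Since $\Delta X(x)=X(x)\otimes K+1\otimes X(0)$, it acts on $v\otimes V_2$ as $X(x')$ whenever $X(x)v=x'v$. Induction with $V_\ell\otimes V_2=V_{\ell+1}\oplus V_{\ell-1}$ gives
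\be
{\det}_{V_\ell}\big(z-X(x)\big)=F_\ell(z;x),\qquad
\bra0\frac1{z-X(x)}\ket{\ell-1}=\frac{([\ell-1]!)^2}{F_\ell(z;x)} .
\label{det}
\ee
The second formula is Cramer's rule for a tridiagonal matrix. Thus $M-X(x)$ creates the same boundary as $F_\ell(M;x)$.

Boundary operators will be maps $T:V_{\ell'}\to V_\ell$. These carry the adjoint action
\be
E_+\act T=[E_+,T]K^{-1},\qquad (E_-K)\act T=[E_-K,T]K^{-1},\qquad K\act T=KTK^{-1}.
\label{adjoint}
\ee
The composition of maps is an intertwiner, and $T\mapsto\Tr\,(TK)$ is invariant, where $\Tr$ is the trace over the multiplet. From (\ref{adjoint}) we read off the identity on which everything below rests,
\be
X(x)\,T-T\,X(x')=\big((X(x)-x')\act T\big)\,K .
\label{key}
\ee
The space of maps contains $U_j$ once for each $j$ in (\ref{operators}). Lowest weight vectors solve $E_-T=q^{2j}TE_-$ and are given by
\be
T^{\ell\ell'}_j\ket r=q^{-2jr}\,\ket{r+j+\hf(\ell-\ell')} .
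\label{T}
\ee
We denote by $\tau^{\ell\ell'}_j$ the intertwiner from $U_j$ which sends $w_j$ to $T^{\ell\ell'}_j$.

Our model is the vector action $v^\dagger(M-\CX)v$ on the flavor space $\bigoplus_aV_{\ell_a}$, with blocks
\be
\CX^{aa'}=\delta^{aa'}X(x_a)+\sum_j\lambda_j^{aa'}\,T_j^{\ell_a\ell_{a'}}K .
\label{X}
\ee
It is linear in the couplings, and $\lambda_0^{aa}$ simply shifts $x_a$. The use of a raising generator plus lowest weight vectors is a $q$-analogue of the highest weight gauge in Drinfeld--Sokolov reduction \cite{BFOFW}.

To return to the form (\ref{CM}), note that the entry of $z-\CX$ in a row with $K=q^{2m}$ and a column with $K=q^{2m'}$ has dimension $1-m+m'$. It vanishes if this is negative, and comes from $E_+$ alone if it is zero. Delete the last row and the first column of every multiplet. When ordered by weight, the remaining block is triangular with diagonal entries $-[r][\ell_a-r]$. Its determinant is a number and its inverse is a polynomial. Integrating out the corresponding vectors leaves one flavor for each $a$, with the polynomial kernel $C$ defined by
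\be
\big(C(z)^{-1}\big)^{aa'}=\bra{a,0}\,\frac1{z-\CX}\,\ket{a',\ell_{a'}-1},\qquad \det C(z)={\rm const}\cdot\det(z-\CX).
\label{resonance}
\ee
By (\ref{det}), $C^{aa}\propto F_{\ell_a}$ at $\lambda=0$. The entry $C^{aa'}$ has dimension $(\ell_a+\ell_{a'})/2$. Each of its $\lambda$-dependent terms contains a chain $\lambda^{aa_1}\lambda^{a_1a_2}\cdots\lambda^{a_{m-1}a'}$, whose dimension is at least $|\ell_a-\ell_{a'}|/2+1$. The degree in $z$ of such a term is therefore less than $\min(\ell_a,\ell_{a'})$. Hence $C$ has the form (\ref{CM}), and (\ref{resonance}) defines polynomials $t(\lambda)$. This is the boundary resonance transformation.

For example, for $(\ell_a,\ell_{a'})=(3,2)$ the coefficient of $\lambda_{1/2}^{aa'}$ is proportional to $[3]z-x_a-[2]x_{a'}$, which is the polynomial $P_1^{(32)}$ of \cite{BIR2}. For a single boundary with $\ell=4$ and only $\lambda_1$ turned on,
\be
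\det(z-\CX)=F_4(z;x)-\frac{[4][5]}{q\,[2]}\,\lambda_1P_2(z)+\frac{[3]^2}{q^2}\,\lambda_1^2 ,
\ee
where $P_2$ is the monic quadratic $P_2^{(44)}$ of \cite{BIR2}. The last term is a contact term, which removes the forbidden number $\langle\CB_1\CB_1\CB_3\rangle$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Correlation numbers from one matrix model}
\label{numbers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Take $n$ boundary segments $a=1,\dots,n$ in cyclic order, with $\CB_{j_a}$ between the segments $a$ and $a+1$. Write $T_a$ and $\tau_a$ for the corresponding maps, and $G_a=(z-X(x_a))^{-1}$ on $V_{\ell_a}$. In the continuum limit $W=\Tr\,\Omega(\CX)$ with $\Omega'=\omega$. Differentiating once with respect to each $\lambda^{a,a+1}_{j_a}$ at $\lambda=0$ gives
\be
A_n=\oint\frac{dz}{2\pi i}\;\omega(z)\,\Tr\big(G_1T_1K\,G_2T_2K\cdots G_nT_nK\big).
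\label{An}
\ee
For $s_a>0$ the poles lie off the cut of $\omega$, and the contour encloses all of them. Every Taylor coefficient of $W$ is a sum of such terms, possibly with coinciding flavors. By continuity it suffices to consider distinct $s_a$.

At all the poles of $G_a$ the resolvent (\ref{resolvent}) has the same value $y_a=(-1)^{\ell_a-1}\omega(x_a)$. Writing $\oint_a$ for the sum of residues at these poles, we have
\be
A_n=\sum_a y_a\oint_a\Tr\big(G_1T_1K\cdots G_nT_nK\big).
\label{Ares}
\ee
This formula also defines $A_n$ for complex $s_a$ and for arbitrary $\ell_a$.

The residues can be summed. Let $R_m=\oint_1G_1T_1K\cdots T_mK\,G_{m+1}$ for $m<n$, so that $R_0=1$. From $X(x_a)G_a=G_aX(x_a)=zG_a-1$ we get
\be
X(x_1)R_m-R_mX(x_{m+1})=R_{m-1}T_mK ,
\ee
because the term without $G_1$ has no pole inside the contour. By (\ref{key}) this says $R_m=(X(x_1)-x_{m+1})^{-1}\act(R_{m-1}T_m)$. The inverse exists, since $X(x_1)$ has eigenvalues of the form $x(s_1+ibr)$ in every representation that occurs. Define vectors $\Psi_m\in U_{j_1}\otimes\cdots\otimes U_{j_m}$ and an invariant functional $\CM$ by
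\begin{align}
&\Psi_0=1,\qquad \Psi_m=\big(X(x_1)-x_{m+1}\big)^{-1}\big(\Psi_{m-1}\otimes w_{j_m}\big),\\
&\CM(v_1\otimes\cdots\otimes v_n)=(-1)^{\ell_1-1}\,\Tr\big(\tau_1(v_1)\cdots\tau_n(v_n)K\big).
\label{M}
\end{align}
Composition is an intertwiner, so $R_m$ is the image of $\Psi_m$. We obtain
\be
A_n=\omega(x_1)\,\CM\big(\Psi_{n-1}\otimes w_{j_n}\big)+{\rm cyclic\ permutations}.
\label{npt}
\ee

The rotated functional, evaluated on $v_2\otimes\cdots\otimes v_n\otimes v_1$, equals $(-1)^{2j_1}\CM(K^{-1}v_1\otimes v_2\otimes\cdots\otimes v_n)$. Hence $A_n=\CM(\Psi)$ for a vector $\Psi$ which does not depend on the Cardy labels. An invariant functional vanishes if the tensor product contains no singlet. For every $n$ we thus have the fusion inequalities
\be
A_n=0\qquad\text{if}\quad j_a>\sum_{a'\ne a}j_{a'}\quad\text{for some }a .
\label{fusion}
\ee

The functional $\CM$ is in fact the matter correlator. Choose intertwiners $\pi_{j''}:U_j\otimes U_{j'}\to U_{j''}$ and expand
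\be
\tau_j^{\ell\ell'}(v)\,\tau_{j'}^{\ell'\ell''}(v')=\sum_{j''}c^{\ell\ell'\ell''}_{jj'j''}\;\tau^{\ell\ell''}_{j''}\big(\pi_{j''}(v\otimes v')\big).
\label{ope}
\ee
The coefficients $c$ are the $6j$ symbols of $U_q(sl_2)$. We now use two known results. The boundary OPE coefficients of the matter theory are its fusion matrix elements, and $\langle1\rangle_\ell\propto(-1)^{\ell-1}[\ell]$ \cite{Runkel}. The fusion matrices of the fields $\Phi_{1,k}$ are the $6j$ symbols with $q=e^{i\pi b^2}$, up to a rescaling of each three-point vertex \cite{FFK,KK}. We may therefore normalize the boundary fields and the maps $\pi$ so that the $c$'s are exactly the matter OPE coefficients.

We can still rescale the fields by a function of $j$, and use this to set $\pi(w_j\otimes w_{1/2})=w_{j+1/2}$. The fusion matrix is $1$ in the channel of maximal spin, so associativity gives
\be
\pi_{j+j'}(w_j\otimes w_{j'})=w_{j+j'}
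\label{gauge}
\ee
for all $j,j'$. Only rescalings by $({\rm const})^{2j}$ remain free.

Inserting (\ref{ope}) repeatedly in (\ref{M}), and using $\Tr\,K=[\ell_1]$, we find
\be
A_n=\sum_\alpha C^M_\alpha(\ell,j)\;L_\alpha(j,s).
\label{factor}
\ee
Here $\alpha$ labels the intermediate spins, $C^M_\alpha$ is the coefficient of the conformal block $\alpha$ in the matter correlator, and $L_\alpha$ is the corresponding singlet component of $\Psi$. The Cardy labels enter only through $C^M_\alpha$, as they do on the worldsheet.

For one and two points (\ref{npt}) gives
\be
A_1=\delta_{j,0}\,[\ell_1]\,y_1,\qquad A_2=\delta_{j_1j_2}\;\theta\;\frac{y_1-y_2}{F_{k_1}(x_2;x_1)},
\label{2pt}
\ee
which are the results of \cite{IR,BIR2}. For $A_2$ we used that the residues of the trace add up to zero, that $\CM(v\otimes w_j)$ picks the component of $v$ along $\ket0$, and (\ref{det}). The number $\theta$ is not zero, because the pairing $\Tr\,(TT'K)$ is nondegenerate and diagonal in $j$.

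We now show that (\ref{fusion}) determines the transformation. Let $\tilde t(\lambda)$ be any local scaling transformation with an invertible linear part. By this we mean that $\tilde t^{aa'}_i$ is a sum of chains $\lambda^{aa_1}\cdots\lambda^{a_{m-1}a'}$, each multiplied by a polynomial of the required dimension in $\mu$ and in the $x$'s along the chain. The polynomial depends only on the labels $\ell,j$ of the chain.

The linear part of our $t(\lambda)$ is triangular with numerical diagonal, by dimension counting. It is invertible by (\ref{2pt}). Indeed, only the $t$'s of dimension one have a one-point function, and they contain no quadratic term, so $A_2$ involves the linear part alone. After rescaling each $\lambda$ by a number, $\tilde t$ is therefore obtained from $t$ by a substitution
\be
\lambda_j\to\lambda_j+\sum h\,\lambda_{j_1}\cdots\lambda_{j_m}.
\ee
Dimension counting gives $j>j_1+\dots+j_m$ in every added term. In particular $\lambda_0$ is unchanged.

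Suppose some $h\ne0$. Take $m$ minimal and, for the given end labels, $j$ maximal. Consider the $(m+1)$-point number with spins $j_1,\dots,j_m,j$ and distinct flavors. By minimality it can change only through $A_1$ or $A_2$. The first does not contribute, as $\lambda_0$ is unchanged. The second is diagonal, so a correction contributes only when the spin it produces equals the spin it is paired with. Since $j$ exceeds the sum of the other spins and is maximal, the only such term is $h\,A_2(j,j)$. It is not zero, and this violates (\ref{fusion}). Hence (\ref{resonance}) is the only local scaling transformation which obeys the fusion inequalities, up to the normalization of the operators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three-point correlation numbers}
\label{three}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
If the spins violate a triangle inequality, the matter correlator vanishes and so does $A_3$. Otherwise the worldsheet number is $C^MC^L$, where $C^L$ is the Ponsot--Teschner constant at $\beta_a=b(j_a+1)$. We will show that, for all Cardy labels and all $s_a$,
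\be
\langle\CB_{j_1}\CB_{j_2}\CB_{j_3}\rangle=\CN\,\Lambda_{j_1}\Lambda_{j_2}\Lambda_{j_3}\,A_3,\qquad
\Lambda_j=\frac{\Gamma(1-b^2)}{\Gamma(1-b^2k)},
\label{3pt}
\ee
once the remaining factor $({\rm const})^{2j}$ is chosen suitably. The constant $\CN\neq0$ depends only on $b$.

There is one conformal block, so (\ref{factor}) reads $A_3=C^ML$. Both sides of (\ref{3pt}) depend on the Cardy labels only through $C^M$. It is therefore enough to treat one set of labels for which $C^M\ne0$. Put $J=j_1+j_2+j_3$ and
\be
n_1=j_3+j_1-j_2,\qquad n_2=j_1+j_2-j_3,\qquad n_3=j_2+j_3-j_1 .
\ee
These are arbitrary non-negative integers, and $2j_a=n_a+n_{a+1}$. We choose $\ell_a=n_a+1$. Then $T_a=\ket{n_a}\bra0$, and (\ref{det}) turns (\ref{Ares}) into a divided difference of the resolvent,
\be
A_3=\Big(\prod_aq^{n_a}([n_a]!)^2\Big)\sum_ay_a\oint_a\frac1{F_{n_1+1}(z;x_1)F_{n_2+1}(z;x_2)F_{n_3+1}(z;x_3)} .
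\label{divided}
\ee
Its poles in the $s_a$ occur only where zeros of two different $F$'s meet, that is at
\be
s_{a+1}=\pm s_a+ibr \ \ {\rm mod}\ 2i/b,\qquad r\in\mathbb Z,\quad |r|\le2j_a .
\label{poles}
\ee
At $s_{a+1}=s_a+2ibj_a+2i/b$ exactly one pair of zeros meets while $y_a\ne y_{a+1}$, so this pole is present. In particular $A_3$, and hence $C^M$, is not zero.

We proceed by induction. A prime denotes the shift $n_1\to n_1+1$, which raises $j_1$ and $j_3$ by $\hf$. Define
\be
\nabla f=\frac{f(s_1+ib)-f(s_1-ib)}{2i\sinh\pi bs_1},\qquad
\Gamma_*=\Gamma\big(2-b^2(J+2)\big)\,\Gamma\big(1-b^2(n_1+1)\big).
\ee
The three quantities satisfy
\begin{align}
A_3'&=\frac{q\,[n_1+1]}{u_0\sin\pi b^2}\;\nabla A_3,
\label{recA}\\
C^{L\,\prime}&=\frac{{\rm const}}{u_0}\;\frac{\Gamma_*}{\Gamma(1-b^2(k_1+1))\,\Gamma(1-b^2(k_3+1))}\;\nabla C^L,
\label{recL}\\
C^{M\,\prime}&=f(k_1)\,[n_1+1]\;\frac{\Gamma(1-b^2k_3)}{\Gamma_*}\;C^M,
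\label{recM}
\end{align}
where $f$ depends on $k_1$ only. To obtain (\ref{recA}), use
\[
F_{\ell+1}(z;x(s))=F_\ell(z;x(s\pm ib))\,\big(z-x(s\mp ib\ell)\big),
\]
which gives $\nabla F_\ell^{-1}=u_0\sin(\pi b^2\ell)\,F_{\ell+1}^{-1}$. The value $y_1$ changes sign both under $s_1\to s_1\pm ib$ and under $n_1\to n_1+1$. Relations (\ref{recL}) and (\ref{recM}) are derived in appendices \ref{liouville} and \ref{matter}.

Let $\rho=C^MC^L/(\Lambda_{j_1}\Lambda_{j_2}\Lambda_{j_3}A_3)$. For $n_1=n_2=n_3=0$, $C^L$ is a nonzero multiple of the second divided difference of $\omega$ (eq.~(3.14) of \cite{Hos}), so $\rho$ is a constant $\CN$. Suppose $\rho$ does not depend on the $s_a$. In the ratio of (\ref{recA})--(\ref{recM}) the factors $\Gamma_*$ and $[n_1+1]$ cancel, and the dependence on $k_3$ is $\Lambda_{j_3+1/2}/\Lambda_{j_3}$. Therefore
\be
\rho'=\tilde f(k_1)\,\rho
\ee
for some nonvanishing function $\tilde f$.

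All three quantities are cyclically symmetric. Hence $\rho$ is independent of the $s_a$ for all $n_a$, and raising $n_2$ multiplies it by $\tilde f(k_2)$. Now raise $n_1$ and $n_2$ in the two possible orders. The first shift leaves $k_2$ unchanged and the second raises $k_1$ by one, so $\tilde f(k_1)\tilde f(k_2)=\tilde f(k_2)\tilde f(k_1+1)$. Thus $\tilde f$ is constant and $\rho=\CN\tilde f^{J}$. Rescaling the matter fields by $\tilde f^{-j}$ preserves (\ref{gauge}) and gives (\ref{3pt}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Four-point correlation numbers}
\label{four}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
All normalizations are now fixed, so the four-point number is a test with no free parameter. Let $j_1=\hf$. We assume that $j_2,j_3,j_4$ satisfy the strict triangle inequalities, which means that there are two conformal blocks. We also assume
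\be
b^2(k_2+1)<1,\qquad b^2k_3<1,\qquad b^2(k_4+1)<1,
\label{seiberg}
\ee
so that the external operators and their fusion products with $\CB_{1/2}$ have $\beta<Q/2$. The Cardy labels and the $s_a>0$ are arbitrary. We will show that
\be
I\equiv-\int_0^1dz\,\big\langle\CB_{j_4}(0)\,\CB_{1/2}(z)\,\CB_{j_2}(1)\,\CB_{j_3}(\infty)\big\rangle=\CN\prod_{a=1}^4\Lambda_{j_a}\;A_4 .
\label{4pt}
\ee
The minus sign is that of a perturbation $\exp(-\lambda\int\CB)$. We reduce both sides to three-point numbers.

We begin with the matrix model. The vector $v=(qx_1-x_2)\ket1-\ket0$ of $U_{1/2}$ satisfies
\be
(X(x_1)-x_2)\,v=F\,w_{1/2},\qquad F\equiv F_2(x_2;x_1)=x_1^2+x_2^2-[2]x_1x_2-\hat\mu .
\ee
With $O=\tau_1(v)$, the identity (\ref{key}) gives $F\,G_1T_1KG_2=G_1O-OG_2$. Inside (\ref{An}) this removes one segment and merges two operators into $-T_4(K\act O)$ or $OT_2$. These are the images of
\begin{align}
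-w_{j_4}\otimes Kv&=\xi\,w_++\frac{q^{k_4}}{[k_4]}\big(X(x_4)-x_2\big)w_++w_-,\nonumber\\
v\otimes w_{j_2}&=\bar\xi\,\bar w_+-\frac1{[k_2]}\big(X(x_1)-x_3\big)\bar w_++\bar w_-,
\label{split}
\end{align}
where
\be
\xi=\frac{[k_4+1]x_2-[k_4]x_1-x_4}{[k_4]},\qquad
\bar\xi=\frac{[k_2+1]x_1-[k_2]x_2-x_3}{[k_2]} .
\label{xi}
\ee
The four vectors
\begin{align*}
w_+&=w_{j_4}\otimes w_{1/2}, & w_-&=q\,w_{j_4}\otimes\ket0-\frac{q^{k_4}}{[k_4]}E_+w_+,\\
\bar w_+&=w_{1/2}\otimes w_{j_2}, & \bar w_-&=\frac1{[k_2]}E_+\bar w_+-\ket0\otimes w_{j_2}
\end{align*}
are annihilated by $E_-$ and do not depend on the $s_a$.

By (\ref{key}), the middle terms of (\ref{split}) remove one more segment. They leave two-point numbers between one of $j_2,j_3,j_4$ and a lowest weight vector whose spin is $\hf$ plus the sum of the other two. These vanish by (\ref{2pt}) and the triangle inequalities. Using (\ref{ope}) and (\ref{gauge}), we get
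\begin{align}
F\,A_4={}&\xi\,c_+A_3(j_4+\hf,j_2,j_3)+\bar\xi\,\bar c_+A_3(j_4,j_2+\hf,j_3)\nonumber\\
&+\delta\,L(j_4-\hf,j_2,j_3)+\bar\delta\,L(j_4,j_2-\hf,j_3).
\label{reduced}
\end{align}
We write $c_\pm$ and $\bar c_\pm$ for the matter OPE coefficients of the channels $j_4\pm\hf$ and $j_2\pm\hf$. The unbarred terms live on the segments $(4,2,3)$ and the barred terms on $(4,1,3)$. Of $\delta$ and $\bar\delta$ we need only that they are independent of the $s_a$.

On the worldsheet we follow the suggestion of \cite{BB}. Their boundary equation of motion at level two, proved in \cite{HEM}, is
\be
(L_{-1}^2+b^2L_{-2})\,e^{-b\phi/2}=\kappa\,F\,e^{3b\phi/2},\qquad
\kappa=\frac{\Gamma(1+b^2)\,\Gamma(1-2b^2)}{\Gamma(1-b^2)} ,
\label{hem}
\ee
between the boundaries $s_1$ and $s_2$. Let $G(z)$ be the matter correlator in (\ref{4pt}). Let $H(z)$ be the Liouville correlator with $e^{3b\phi/2}(z)$ replaced by $e^{-b\phi/2}(z)$. For weights $\Delta_0,\Delta_z,\Delta_1,\Delta_\infty$, the generator $L_{-2}$ acts as
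\be
-P\,\partial_z+\frac{\Delta_0}{z^2}+\frac{\Delta_1}{(z-1)^2}+\frac{\Delta_\infty-\Delta_0-\Delta_1-\Delta_z}{z(z-1)},\qquad P=\frac1z+\frac1{z-1}.
\ee
The matter and Liouville weights add up to $1$ at $0,1,\infty$ and to $-1$ at $z$. Consequently the operator $L_{-1}^2-b^2L_{-2}$ which annihilates $G$ is the transpose of the one acting on $H$. Green's formula gives
\be
\kappa F\,I=\CJ(0)-\CJ(1),\qquad \CJ=G\,\partial_zH-H\,\partial_zG-b^2P\,GH .
\label{green}
\ee

The limits follow from the OPE. The Liouville OPE contains the continuum $\beta\in Q/2+i\mathbb R$ and discrete terms with $\beta<Q/2$. The discrete charges are the total charge of either pair of operators plus a non-negative multiple of $b$, and their coefficients are screening integrals \cite{FZZ}. At $z\to0$, write $j=j_4$ and $k=k_4$. The two leading terms of $H$ are the dressings of the spins $j\mp\hf$. Their exponents $e_H$, and the exponents $e_G$ of $G$, are
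\be
\begin{array}{c|cc}
 & j-\hf & j+\hf\\ \hline
e_H & b^2(j+1) & 1-b^2j\\
e_G & 1-b^2(j+1) & b^2j
\end{array}
\ee
A pair of terms contributes to $\CJ$ with the factor $(e_H-e_G-b^2+O(z))\,z^{e_H+e_G-1}$. For the two mixed pairs the constant in the bracket is zero, and the remainder tends to zero. By (\ref{seiberg}) and $j+\hf\le j_2+j_3$, every other Liouville term has an exponent larger than $1-b^2j$ and drops out as well. Hence
\be
\CJ(0)=(1-b^2k)\Big(\gamma\,c_+\langle\CB_{j+1/2}\CB_{j_2}\CB_{j_3}\rangle-c_-\langle\CB_{j-1/2}\CB_{j_2}\CB_{j_3}\rangle\Big),
\ee
where $\gamma$ is the integral with one screening charge, defined by analytic continuation:
\begin{align}
\gamma&=-\Big(x_4\int_{-\infty}^0+\,x_1\int_0^1+\,x_2\int_1^\infty\Big)dy\;|y|^{-b^2(k+1)}\,|1-y|^{b^2}\nonumber\\
&=-\frac{\sin\pi b^2}{\pi}\,\Gamma(1+b^2)\,\Gamma(b^2k-1)\,\Gamma\big(1-b^2(k+1)\big)\big([k+1]x_2-[k]x_1-x_4\big).
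\end{align}
The combination $\xi$ of (\ref{xi}) has reappeared. By the reflection formula for $\Gamma$,
\be
(1-b^2k)\,\gamma=\kappa\,\frac{\Lambda_j\Lambda_{1/2}}{\Lambda_{j+1/2}}\;\xi .
\ee
The term $-\CJ(1)$ is the mirror image of $\CJ(0)$ and produces $\bar\xi$. Inserting (\ref{3pt}), we find that $F\,I/(\CN\prod_a\Lambda_{j_a})$ equals the right hand side of (\ref{reduced}), except possibly for the values of $\delta$ and $\bar\delta$.

These values agree as well. Put $s_2=s_1+ib$, where $F=0$. The right hand side of (\ref{reduced}) vanishes there, because (\ref{An}) is regular. The worldsheet expression also vanishes, because $\CJ$ is constant by (\ref{hem}). Their difference is a linear relation between the two functions $L$ in (\ref{reduced}). By (\ref{poles}) and the remark after it, the first function has a pole at $s_3=s_1+ibk_2+2i/b$. The second has no pole there and is not zero. Both coefficients of the relation must vanish, which completes the derivation of (\ref{4pt}).

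%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and discussion}
\label{summary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The boundary couplings of MLG$(2,2p+1)$ are the linear parameters of the matrix (\ref{X}). Eliminating the auxiliary flavors gives the resonance transformation (\ref{resonance}) to all orders, and it is the only local scaling transformation compatible with the fusion inequalities. This settles on disk the question left open in \cite{BIR2}. The correlation numbers are given by (\ref{npt}). They agree with the worldsheet for all three-point numbers and for the four-point numbers (\ref{4pt}).

We add three comments. First, it was asked in \cite{IR} what limits the power of $M$ in the off-diagonal entries of $C(M)$. In our description there is one power for each irreducible component of the space of maps $V_{\ell'}\to V_\ell$, and there are $\min(\ell,\ell')$ of these.

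Second, we have not evaluated the moduli integrals for $n\ge5$, or for four-point numbers outside the range of section \ref{four}. There (\ref{npt}) is an exact result of the matrix model and a prediction for the worldsheet. By uniqueness, it is the only possible answer if the two theories are related by a local scaling transformation.

Finally, we have kept all bulk couplings except $\mu$ at zero. The mixed bulk-boundary resonances of \cite{BIR3} and surfaces of other topology are not treated here.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shift relation for the Liouville constant}
\label{liouville}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Difference equations of the type (\ref{recL}) go back to \cite{KPS}. We derive ours directly, since the prefactor matters. Let $\sigma_a=Q/2+is_a/2$ and $\beta=\beta_1+\beta_2+\beta_3$. Up to a factor depending only on $b$, the formula of \cite{PT}, proved in \cite{ARSZ}, is
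\begin{align}
C^L={}&\Big(\pi\mu\,\frac{\Gamma(b^2)}{\Gamma(1-b^2)}\,b^{2-2b^2}\Big)^{\frac{Q-\beta}{2b}}\;{\cal I}\nonumber\\
&\times\frac{\Gamma_b(2Q-\beta)\,\Gamma_b(\beta-2\beta_1)\,\Gamma_b(Q-\beta+2\beta_2)\,\Gamma_b(Q-\beta+2\beta_3)}{\Gamma_b(Q-2\beta_1)\,\Gamma_b(Q-2\beta_2)\,\Gamma_b(Q-2\beta_3)},
\label{PT}\\
{\cal I}={}&\frac{S_b(B\pm is_1/2)}{S_b(\beta_2+\sigma_2-\sigma_3)\,S_b(Q+\beta_2-\sigma_2-\sigma_3)}\nonumber\\
&\times\int\frac{dr}{i}\,\frac{S_b(A\pm is_1/2)\,S_b(\beta_2+\hat r)\,S_b(Q-\beta_2+\hat r)}{S_b(Q-\beta_1+\beta_3+\hat r)\,S_b(A+B)\,S_b(2\sigma_2+r)\,S_b(Q+r)} .
\end{align}
Here $A=Q/2+\sigma_2-\beta_1+r$, $B=3Q/2-\beta_3-\sigma_3$ and $\hat r=r+\sigma_2-\sigma_3$, and $\pm$ means the product over both signs. The contour runs along the imaginary direction and separates the poles of the numerator from the zeros of the denominator. The special functions obey
\be
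S_b(x+b)=2\sin(\pi bx)\,S_b(x),\qquad \Gamma_b(x+b)=\frac{\sqrt{2\pi}\,b^{bx-1/2}}{\Gamma(bx)}\,\Gamma_b(x).
\label{shifts}
\ee

All the dependence on $s_1$ is in $\Theta(A,B)=S_b(A\pm is_1/2)\,S_b(B\pm is_1/2)$. The identity
\[
\sin(u+w)\sin(v+w)-\sin(u-w)\sin(v-w)=\sin(u+v)\sin2w
\]
and (\ref{shifts}) give
\be
\nabla\,\frac{\Theta(A,B)}{S_b(A+B)}=-\frac{\Theta(A-\frac b2,B-\frac b2)}{S_b(A+B-b)} .
\ee
The shift on the right is that of $\beta_1,\beta_3\to\beta_1+\frac b2,\beta_3+\frac b2$, which leaves the other factors of $\cal I$ unchanged. For generic parameters one contour serves for all three integrals, so $\nabla{\cal I}=-{\cal I}'$ as meromorphic functions.

Under the same shift, four of the $\Gamma_b$ in (\ref{PT}) have their arguments lowered by $b$. At $\beta_a=b(j_a+1)$, the two in the numerator produce $\Gamma_*$. The two in the denominator produce $\Gamma(1-b^2(k_a+1))$ for $a=1,3$. The powers of $b$ from (\ref{shifts}) combine into $b^{-1-b^2}$, independently of the spins, and the first factor of (\ref{PT}) gives a constant times $1/u_0$. This is (\ref{recL}).

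%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shift relation for the matter constant}
\label{matter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Place matter fields of spins $j_3,\ \hf,\ j_1+\hf,\ j_2$ at $0,z,1,\infty$. Let the Cardy labels be $n_3+1,\ n_1+1,\ n_1+2,\ n_2+1$ from left to right. The largest spin allowed between $n_1+1$ and $n_2+1$ is $j_1$, so only this channel occurs at $z\to1$. The solution of the level two differential equation with this behavior is
\be
c_-C^M\,z^{b^2j_3}(1-z)^{1-b^2(j_1+3/2)}\;{}_2F_1\big(b^2n_3,\,1-b^2(n_2+1);\,2-b^2(k_1+1);\,1-z\big),
\ee
where $c_-$ is the OPE coefficient at $z\to1$. The coefficient of $z^{b^2j_3}$ at $z\to0$ is $c_+C^{M\,\prime}$, where $c_+$ is the OPE coefficient of the channel $j_3+\hf$. Gauss's connection formula gives
\be
c_+\,C^{M\,\prime}=c_-\,\frac{\Gamma(2-b^2(k_1+1))\,\Gamma(1-b^2k_3)}{\Gamma_*}\;C^M .
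\ee

We compute $c_\pm$ from (\ref{ope}). By (\ref{T}), the field at $z$ corresponds to the map $T\ket r=q^{-r}\ket r$ from $V_{n_1+2}$ to $V_{n_1+1}$. The fields at $0$ and $1$ correspond to $\ket{n_3}\bra0$ and $\tilde T=\ket{n_1+1}\bra0$. Since $\ket{n_3}\bra0\,T=\ket{n_3}\bra0$, (\ref{gauge}) gives $c_+=1$. Since $T\tilde T=0$,
\be
T\,(E_+\act\tilde T)=TE_+\tilde TK^{-1}=q^{-2j_1}\,[n_1+1]\;\ket{n_1}\bra0 .
\ee
This equals $c_-\,\tau\big(\pi_{j_1}(w_{1/2}\otimes E_+w_{j_1+1/2})\big)$. The argument of $\tau$ is $w_{j_1}$ times a number which depends only on $j_1$. Hence $c_-$ is $[n_1+1]$ times a function of $k_1$, and (\ref{recM}) follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limit $b^2\to2/(2p+1)$}
\label{limit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
At this value $[r]\ne0$ for $1\le r\le2p$. For $\ell_a\le p$ the elimination leading to (\ref{resonance}) is therefore still possible. The spaces of maps $V_{\ell'}\to V_\ell$ remain completely reducible, so $\theta\ne0$. The integral (\ref{An}) is analytic in $b$. Hence (\ref{npt}), (\ref{fusion}) and the uniqueness argument hold at the limit point.

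In the minimal model three spins must also satisfy $J\le2p-1$. The vertex rescalings which identify (\ref{ope}) with the matter OPE consist of $q$-factorials and Selberg integrals \cite{KK}. For allowed triples their factors are $[r]$ and $\Gamma(m\pm rb^2)$, with integer $m$ and $1\le r\le2p$, and these are finite and nonzero. The same is true of $\Lambda_j$ and of the coefficient in (\ref{recL}). Thus (\ref{3pt}) holds by continuity for every allowed triple, and (\ref{4pt}) holds for $k_2,k_4\le p-1$ and $k_3\le p$.

A triple with $J\ge2p$ must contain an operator beyond the Seiberg bound $k\le p$. In that case $\Gamma_*$ gives $C^M$ a zero and $C^L$ a pole, and (\ref{3pt}) gives the limit of their product.

\end{document}
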